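\documentclass{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{take-away}{Take Away}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\val}{\mathrm{val}}

\title{A $2/3$-Approximation for Revenue Maximization\\ in Autobidding Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers divisible goods to buyers with linear valuations and budgets, and must charge all buyers of a good the same unit price. Caragiannis, Ipsen and Skoulakis showed that the First-Price Pacing Equilibrium (FPPE) is a $1/2$-approximation for the resulting revenue maximization problem, and asked whether this ratio is optimal. We give a deterministic polynomial-time $2/3$-approximation, which also beats the ratio $1-1/e$ of standard randomized rounding. We improve the hardness of approximation from $854/855$ to $13/14$, and to $0.878$ under the Unique Games Conjecture. Finally, we prove their conjecture that FPPE is $1/2$-competitive when buyers arrive online. The previous bound was $1/4$, and $1/2$ is optimal among all algorithms with fixed unit prices.
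\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an autobidding platform, an advertiser reports a budget and a value for each keyword, and the platform decides which impressions the advertiser receives and what they cost. Since impressions are plentiful, keywords can be modeled as divisible goods. The standard way to price them is the \emph{First-Price Pacing Equilibrium} (FPPE) of \citet{Conitzer}, which gives every good a single unit price.

\smallskip
\noindent\textbf{Fixed and Variable Unit Prices.}
\citet{CIS} compare FPPE with two benchmarks. The first, RMVUP, is the optimal revenue when different buyers may pay different unit prices for one good. The second, RMFUP, is the optimal revenue with one unit price per good. Their main theorem is that FPPE earns at least half of RMVUP, and hence at least half of RMFUP. Against the first benchmark they show that no fixed-price solution can guarantee more. Against the second, their hardness result only excludes ratios above $854/855$. They leave the following question open.
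\begin{center}
\emph{Can an efficient algorithm guarantee more than half of the optimal fixed-price revenue?}
\end{center}

\subsection{Our Contributions and Results}
A sharper analysis of FPPE cannot answer this question.

\begin{example}[FPPE can lose half of the fixed-price optimum]\label{ex:fppe}
There are $m$ goods. Buyer $j\in[m]$ has budget $1$ and wants only good $j$, at value $1$. One more buyer has budget $m$ and value $m$ for every good. FPPE sells everything to this last buyer at unit price $1$ and earns $m$. Selling her one good at price $m$, and the other goods to the small buyers at price $1$, earns $2m-1$.
\end{example}

Our algorithm rounds a linear program that gives each good a distribution over ways of selling it. Sampling from these distributions independently yields the ratio $1-1/e\approx0.632$ by a standard argument. The loss arises when many goods each claim the whole budget of a buyer with small probability.

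To do better, we use the fact that a buyer who accepts a price also accepts every lower one. We sort the distribution of each good by price and cut it into eight blocks. When we sample from a block other than the first, we collect half of the money from the sampled buyers and half from the buyers of the preceding block. Claims on a budget become smaller and more frequent, so less is wasted. The price of this change is that it shifts load between buyers. The main part of the proof shows that suitable block sizes pay for the shift, whatever the prices are.

\begin{take-away}
Fixed unit prices and an allocation earning at least $2/3$ of the optimal fixed-price revenue can be computed deterministically in polynomial time.
\end{take-away}

On the negative side, we show that every constant ratio above $13/14$ is NP-hard to achieve. Under the Unique Games Conjecture, the same holds above $371/423<0.878$. We do not determine the exact approximability threshold.

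\smallskip
\noindent\textbf{The Online Case.}
\citet{CIS} also study buyers who arrive and depart over time. They prove that computing an FPPE in every round is $1/4$-competitive against the offline RMVUP, and conjecture that it is $1/2$-competitive. We confirm the conjecture by a short charging argument.

\begin{take-away}
Online FPPE is $1/2$-competitive, and no algorithm with fixed unit prices has a better ratio.
\end{take-away}

\subsection{Related Work}
The closest work is \citet{CIS}. To our knowledge, its bounds were the best known for both the offline and the online problem. \citet{Chaudhury} study pricing for budget-constrained buyers in data markets, where a good can be sold in full to many buyers.

Randomized rounding gives the ratio $1-1/e$ for several related problems, including max-buying pricing \citep{Aggarwal,Fernandes} and budgeted allocation \citep{Andelman}. Our linear program is of the same kind as theirs, and we claim no novelty for the $1-1/e$ baseline. \citet{FV} beat $1-1/e$ by a small constant for generalized assignment and for submodular welfare with demand queries. The idea of combining more than one configuration of the linear program appears in their work, although our rule and its analysis are different.

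Our hardness results go through MAX SAT with positive clauses and negative unit clauses, a problem studied by \citet{AS}. The use of one private buyer per good comes from the reduction of \citet{CIS}. The Unique Games reduction is an instance of the method of \citet{AM} and \citet{AH}. A proof of the Unique Games Conjecture has recently been announced \citep{UGT}; we keep the conjecture as an explicit hypothesis. Our online argument adapts the classical analysis of the greedy algorithm for AdWords (see \citealp{MSVV}).

\section{Preliminaries and Paper Organization}

There are $n$ buyers and $m$ divisible goods, each in unit supply. Buyer $i$ has budget $B_i>0$ and value $v_{ij}\ge0$ per unit of good $j$. A solution gives her a fraction $x_{ij}\ge0$ of good $j$ for a payment $b_{ij}\geq 0$, subject to
\[
\sum_i x_{ij}\le1,\qquad \sum_j b_{ij}\le B_i,\qquad b_{ij}\le v_{ij}x_{ij}.
\]
\emph{Revenue Maximization with Variable Unit Prices} (RMVUP) asks to maximize $\sum_{i,j}b_{ij}$. In \emph{Revenue Maximization with Fixed Unit Prices} (RMFUP) we must also choose prices $p_j\ge0$ with $b_{ij}=p_jx_{ij}$ for all $i,j$. We use the same names for the optimal values.

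\subsection{First-Price Pacing Equilibrium}
An FPPE is a feasible fixed-price solution together with multipliers $\alpha_i\in[0,1]$ such that:
\begin{enumerate}
\item $p_j=\max_i\alpha_iv_{ij}$, and good $j$ goes only to buyers attaining this maximum;
\item every good with a positive price is sold completely;
\item every buyer who spends less than her budget has $\alpha_i=1$.
\end{enumerate}
An FPPE always exists, and its prices are unique \citep{Conitzer}.

\subsection{Results and Paper Organization}
Section~\ref{s:hard} gives the hardness results, with one proof deferred to Appendix~\ref{a:ug}. Section~\ref{s:main} proves our main result, the $2/3$-approximation. Section~\ref{s:online} treats online arrivals. The three sections can be read independently.

\section{Inapproximability with Fixed Unit Prices}\label{s:hard}

\begin{theorem}\label{t:hard}
For every $\varepsilon>0$, it is NP-hard to approximate RMFUP within $13/14+\varepsilon$. Under the Unique Games Conjecture, it is NP-hard to approximate it within $371/423+\varepsilon$.
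\end{theorem}

\subsection{Constructing the Market}
Consider a hypergraph with a weight $w_e>0$ on each edge and a reward $c_j>0$ on each vertex. For a set $J$ of vertices, let
\[
\val(J):=\sum_{e:\,e\cap J\ne\emptyset}w_e+\sum_{j\notin J}c_j .
\]
We build a market with one good per vertex and the following buyers. All unspecified values are zero.
\begin{itemize}
\item Each edge $e$ has a buyer with budget $w_e$ and value $H:=\sum_{e'}w_{e'}$ for each good in $e$.
\item Each vertex $j$ has a private buyer with budget $c_j$ and value $c_j$ for good $j$.
\end{itemize}

\begin{lemma}\label{l:red}
In this market, $\mathrm{RMFUP}=\max_J\val(J)$.
\end{lemma}
\begin{proof}
Given $J$, sell each good $j\notin J$ to its private buyer at price $c_j$. Price the goods in $J$ at $H$, and let the buyer of each edge $e$ that meets $J$ spend her budget on one good of $e\cap J$. No good is oversold, and the revenue is $\val(J)$.

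Conversely, given a feasible solution, let $J=\{j:p_j>c_j\}$. A good $j\notin J$ earns at most $c_j$. The goods in $J$ are paid for only by buyers of edges that meet $J$. So the revenue is at most $\val(J)$.
\end{proof}

\subsection{Reduction from Linear Equations}
Consider systems of $M$ linear equations modulo $2$ with three variables each, and let $s$ be the largest number of equations that can be satisfied simultaneously. \citet{Hastad} proved that, for every small $\delta>0$, it is NP-hard to distinguish $s\ge(1-\delta)M$ from $s\le(1/2+\delta)M$.

Take the literals as vertices. Write each equation as four clauses of three literals, and make each clause an edge of weight $1$. An assignment satisfies all four clauses if it satisfies the equation, and exactly three otherwise. For a variable $x$ occurring in $o_x$ equations, add the edge $\{x,\neg x\}$ with weight $o_x/2$, and give each of its two literals reward $o_x/2$. This edge and these two rewards together contribute $o_x/2$ to $\val(J)$ if both literals are in $J$, and $o_x$ otherwise.

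We claim that some optimal $J$ contains exactly one literal of each variable. Adding a literal of a variable that has none in $J$ does not decrease $\val(J)$, so assume that every variable has at least one. If $x$ has both, delete one of them uniformly at random. This gains $o_x/2$. For an equation containing $x$, fix a literal in $J$ for each of its other two variables. Together with the surviving literal of $x$, they satisfy the equation with probability $1/2$. Hence the expected loss is at most $1/2$ per equation, and one of the two deletions does not decrease $\val(J)$. Repeating this step proves the claim.

Since $\sum_xo_x=3M$, we obtain $\max_J\val(J)=3M+(3M+s)$. By Lemma~\ref{l:red}, it is NP-hard to distinguish revenue at least $(7-\delta)M$ from revenue at most $(13/2+\delta)M$. This proves the first part of Theorem~\ref{t:hard}. The second part is proved in Appendix~\ref{a:ug}.

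\section{Revenue Guarantees of Block Rounding}\label{s:main}

We compare our algorithm with the following linear program. The index $p$ ranges over the distinct positive values of buyers for good $j$. The variable $y_{jp}$ indicates that $j$ has price $p$, and $z_{ijp}$ is the payment of buyer $i$ at that price.
\begin{align*}
\text{(LP)}\qquad\max\quad&\sum_{i,j,p}z_{ijp}\\
\text{s.t.}\quad&\sum_p y_{jp}\le1&&\forall j,\\
&\sum_i z_{ijp}\le p\,y_{jp}&&\forall j,p,\\
&\sum_{j,p}z_{ijp}\le B_i&&\forall i,\\
&0\le z_{ijp}\le B_i\,y_{jp}&&\forall i,j,p,\\
&z_{ijp}=0&&\text{whenever }p>v_{ij}.
\end{align*}
In a fixed-price solution, we can raise the price of each good that earns money to the lowest value of a buyer who pays for it, keeping the payments and reducing the quantities. Hence $\LP\ge\mathrm{RMFUP}$.

\begin{theorem}\label{t:main}
There is a deterministic polynomial-time algorithm that finds a fixed-price solution with revenue at least $\frac23\cdot\LP\ge\frac23\cdot\mathrm{RMFUP}$.
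\end{theorem}

\subsection{The Rounding Algorithm}
We describe the sale of a good by the fraction of each budget that it claims.

\begin{definition}
For $\mathbf a\in[0,1]^n$, let $r(\mathbf a):=\sum_iB_ia_i$. The vector $\mathbf a$ is a \emph{plan} for good $j$ if $r(\mathbf a)\le v_{ij}$ for every $i$ with $a_i>0$.
\end{definition}

Any plans $\mathbf c^1,\dots,\mathbf c^m$, one for each good, give a feasible fixed-price solution. Set $p_j=r(\mathbf c^j)$ and $b_{ij}=B_ic^j_i/\max\{1,\sum_{j'}c^{j'}_i\}$, and let $x_{ij}=b_{ij}/p_j$. Here and below, $0/0=0$. The revenue of this solution is
\begin{equation}\label{e:rev}
\sum_iB_i\min\Big\{1,\sum_jc_i^j\Big\}.
\end{equation}

An optimal solution of (LP) defines a distribution $\mathcal D_j$ over plans for each good $j$. With probability $y_{jp}$ take $a_i=z_{ijp}/(B_iy_{jp})$, which is a plan because $r(\mathbf a)\le p$. With the remaining probability take $\mathbf a=\mathbf 0$. Writing $w_{ij}:=\E_{\mathbf a\sim\mathcal D_j}[a_i]$, we have
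\begin{equation}\label{e:w}
\sum_jw_{ij}\le1\quad\text{for all }i,\qquad\qquad\sum_{i,j}B_iw_{ij}=\LP .
\end{equation}
Sampling from each $\mathcal D_j$ independently earns at least $\sum_iB_i(1-\prod_j(1-w_{ij}))\ge(1-1/e)\LP$ in expectation. We modify the distributions before sampling.

Fix a good $j$. Lay out the plans of $\mathcal D_j$ along $[0,1]$ in non-increasing order of $r$, each occupying a length equal to its probability. Cut $[0,1]$ into eight consecutive \emph{blocks} of lengths
\[
(d_1,\dots,d_8):=(0.11,\ 0.10,\ 0.12,\ 0.13,\ 0.135,\ 0.135,\ 0.135,\ 0.135).
\]
A plan may be split between blocks. To \emph{sample from block $k$} means to take the plan at a uniformly random point of that block. Let $\bar{\mathbf a}^k$ be the mean of such a sample, and let $R_k:=r(\bar{\mathbf a}^k)$. Then $R_1\ge\dots\ge R_8$.

\begin{algorithm}[h]
\caption{Block Rounding}\label{alg}
\DontPrintSemicolon
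Solve (LP) and form the blocks of every good.\;
\ForEach{good $j$, independently}{
Choose $k\in\{1,\dots,8\}$ uniformly, and sample $\mathbf a$ from block $k$.\;
\eIf{$k=1$}{$\mathbf c^j\gets\mathbf a$\;}{$\mathbf c^j\gets\frac12\mathbf a+\frac{\tau}{2}\,\bar{\mathbf a}^{k-1}$, where $\tau=r(\mathbf a)/R_{k-1}$\;}
}
Output the solution given by $\mathbf c^1,\dots,\mathbf c^m$.\;
\end{algorithm}

The vector $\mathbf c^j$ is a plan also when $k\ge2$. Indeed, every plan $\mathbf a'$ in block $k-1$ has $r(\mathbf a')\ge r(\mathbf a)$. Hence $\tau\le1$, so $\mathbf c^j\in[0,1]^n$. Moreover, every buyer with $c^j_i>0$ has a positive entry in $\mathbf a$ or in some such $\mathbf a'$, so $v_{ij}\ge r(\mathbf a)=r(\mathbf c^j)$.

\subsection{Proof of Theorem~\ref{t:main}}
For the analysis, round each $c_i^j$ to one of the two neighboring points of $\{0,\frac12,1\}$, independently and preserving its mean. Call the result $K_{ij}$. For fixed plans, Jensen's inequality shows that~\eqref{e:rev} is at least the expectation of
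\[
\Phi:=\sum_iB_i\min\Big\{1,\sum_jK_{ij}\Big\}.
\]

\begin{definition}
Let $K$ be a random variable in $\{0,\frac12,1\}$, with $\mu=\E[K]$ and $F=\Pr[K=1]$. Its \emph{effective load} is
\[
L(K):=\tfrac54\mu-\tfrac14\,(F-2\mu^2)_+,\qquad\text{where }(z)_+=\max\{z,0\}.
\]
\end{definition}
Since $F\le\mu$, we have $\mu\le L(K)\le\frac54\mu$, and the upper value is attained when claims on the whole budget are rare. We convert effective load into revenue using
\[
\kappa:=\frac{e^{1/4}}4>0.321,\qquad\varphi(z):=1-\frac{e^{-z}}{3\kappa},\qquad\Psi(w,L):=w\,\varphi(L/w),
\]
with $\Psi(0,L):=0$. As $\varphi$ is increasing and concave, $\Psi$ is non-decreasing in $L$, and for non-negative arguments
\begin{equation}\label{e:super}
\Psi\Big(\sum_kw_k,\sum_kL_k\Big)\ge\sum_k\Psi(w_k,L_k).
\end{equation}
The theorem follows from one inequality for each buyer and one for each good.

\begin{lemma}[Buyer-wise bound]\label{l:buyer}
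Let $K_1,\dots,K_m$ be independent random variables in $\{0,\frac12,1\}$, and let $w_1,\dots,w_m\ge0$ have sum at most $1$. Then
\[
\E\Big[\min\Big\{1,\sum_jK_j\Big\}\Big]\ge\sum_j\Psi\big(w_j,L(K_j)\big).
\]
\end{lemma}

\begin{lemma}[Good-wise bound]\label{l:good}
For every good $j$, we have $\sum_iB_i\Psi\big(w_{ij},L(K_{ij})\big)\ge\frac23\sum_iB_iw_{ij}$.
\end{lemma}

For each buyer $i$, the variables $K_{i1},\dots,K_{im}$ are independent. So the two lemmas and~\eqref{e:w} give $\E[\Phi]\ge\frac23\LP$.

It remains to remove the randomness. Each $\mathbf c^j$ takes at most $8(n+1)$ values, with explicit rational probabilities. Given the plans of some goods, the conditional expectation of $\Phi$ can be computed exactly in polynomial time: for each buyer, track the distribution of the truncated partial sum, which takes three values. We can therefore fix the plans one at a time without decreasing this conditional expectation. The resulting plans have revenue~\eqref{e:rev} at least $\frac23\LP$. This proves Theorem~\ref{t:main}, given the two lemmas.

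\subsection{The Buyer-wise Bound}
\begin{proof}[Proof of Lemma~\ref{l:buyer}]
Let $\mu_j=\E[K_j]$ and $F_j=\Pr[K_j=1]$. If some $\mu_j=1$, the left side is $1$ and we are done. Moving probability from $\frac12$ to $0$ and $1$ in equal parts preserves $\mu_j$ and, by concavity, does not increase the left side. It also preserves $L(K_j)$ as long as $F_j\le2\mu_j^2$. So we may assume that $\mu_j<1$ and $F_j\ge\min\{2\mu_j^2,\mu_j\}$ for all $j$. Put
\[
q_j:=\Pr[K_j=0]=1-2\mu_j+F_j>0,\qquad\lambda_j:=-\ln q_j,\qquad s_j:=\frac{\Pr[K_j=\frac12]}{2q_j}=\frac{1-\mu_j}{q_j}-1 .
\]
We first show that
\begin{equation}\label{e:two}
\lambda_j\ge2s_j\qquad\text{and}\qquad\lambda_j-\tfrac34s_j\ge L(K_j).
\end{equation}
Drop the index $j$. If $F=\mu$, then $s=0$ and $\lambda=-\ln(1-\mu)\ge\mu+\mu^2/2\ge L(K)$, so~\eqref{e:two} holds. This covers all $\mu\ge\frac12$.

Next let $\mu<\frac12$ and $F=2\mu^2$. Then $q=1-2\mu+2\mu^2$ and $s=\mu-2\mu^3/q$. Since $1-2t+2t^2\ge q$ for $t\in[0,\mu]$,
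\[
\lambda=\int_0^\mu\Big(2-\frac{4t^2}{1-2t+2t^2}\Big)\,dt\ge2\mu-\frac{4\mu^3}{3q}.
\]
Thus $\lambda\ge2s$ and $\lambda-\frac34s\ge\frac54\mu=L(K)$.

Finally, fix $\mu<\frac12$ and let $F$ range over $[2\mu^2,\mu]$, so that $q\le1-\mu$. The derivative of $\lambda-2s$ with respect to $F$ is $(2(1-\mu)-q)/q^2>0$. The second derivative of $\lambda-\frac34s$ is $(q-\frac32(1-\mu))/q^3<0$, while $L(K)$ is affine in $F$. So~\eqref{e:two} extends from the endpoints to the whole interval.

Now let $\Lambda=\sum_j\lambda_j$ and $S=\sum_js_j$. The sum $\sum_jK_j$ equals $0$ with probability $e^{-\Lambda}$ and equals $\frac12$ with probability $2Se^{-\Lambda}$. Hence the left side of the lemma is $g(1)$, where
\[
g(t):=1-e^{-t\Lambda}(1+tS).
\]
By~\eqref{e:two} we have $\Lambda\ge2S$, and so $g''(t)=-\Lambda e^{-t\Lambda}(\Lambda-2S+t\Lambda S)\le0$ for $t\ge0$. Also $g(0)=0$. Let $w=\sum_jw_j\le1$, which we may assume to be positive. Concavity gives $g(1)\ge w\,g(1/w)$. Applying $u\le e^{u-1}$ to $u=\frac34(1+z)$ gives $1+z\le e^{3z/4}/(3\kappa)$. Therefore
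\[
g(1)\ge w\,g(1/w)\ge\Psi\big(w,\Lambda-\tfrac34S\big)\ge\sum_j\Psi\big(w_j,L(K_j)\big),
\]
where the last step uses~\eqref{e:two} and~\eqref{e:super}.
\end{proof}

\subsection{The Good-wise Bound}
Fix a good $j$. Set $R_9=R_{10}=0$ and $\rho_k:=R_{k+1}/R_k\in[0,1]$ for $k\le9$, so that $R_k\rho_k=R_{k+1}$. For $k\le 8$ define
\[
\ell_k(\rho,\rho'):=\frac38\cdot\mathbf 1[k=1]+\frac58+\frac38\rho+\frac{\rho(1+\rho)(1+\rho')}{16}.
\]
The first step bounds the effective load by a linear function of the block means.

\begin{claim}\label{c:load}
For every buyer $i$, we have $L(K_{ij})\ge\frac18\sum_{k=1}^8\bar a_i^k\,\ell_k(\rho_k,\rho_{k+1})$.
\end{claim}
\begin{proof}
Write $u_k=\bar a^k_i$, $h_k=u_k(1+\rho_k)/2$ and $\theta_k=(1+\rho_k)(1+\rho_{k+1})/4\in[0,1]$. The parameters of $K_{ij}$ are $\mu=\E[c^j_i]$ and $F=\E[(2c_i^j-1)_+]$. When the algorithm chooses block $k+1$, the mean of $\tau$ is $\rho_k$. Since $\rho_8=0$, it follows that
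\begin{equation}\label{e:mu}
8\mu=\frac{u_1}2+\sum_{k=1}^8h_k .
\end{equation}
If block $1$ is chosen, then $(2c_i^j-1)_+\le a_i$, which has mean $u_1$. If block $k+1$ is chosen, then
\[
(2c^j_i-1)_+=(a_i+\tau u_k-1)_+\le a_i\tau u_k,
\]
because $a_i$ and $\tau u_k$ lie in $[0,1]$. The mean of $a_i\tau$ in this block is at most $\min\{u_{k+1},\rho_k\}\le\theta_ku_{k+1}+(1-\theta_k)\rho_k$. As $\theta_ku_ku_{k+1}=h_kh_{k+1}$, we get
\[
8F\le u_1+\sum_{k=1}^7h_kh_{k+1}+\sum_{k=1}^8(1-\theta_k)\rho_ku_k .
\]
By~\eqref{e:mu},
\[
\sum_{k=1}^7h_kh_{k+1}\le\Big(\sum_{k\text{ odd}}h_k\Big)\Big(\sum_{k\text{ even}}h_k\Big)\le\frac{(8\mu)^2}4=8\cdot2\mu^2 .
\]
Thus $8(F-2\mu^2)_+\le u_1+\sum_k(1-\theta_k)\rho_ku_k$. Substituting this bound and~\eqref{e:mu} into the definition of $L$ proves the claim.
\end{proof}

The second step reduces arbitrary price ratios to the ratios $0$ and $1$. Let
\[
f_k(\rho,\rho'):=\exp\Big(-\frac{\ell_k(\rho,\rho')}{8d_k}\Big),\qquad X_k:=f_k(0,0),\quad Y_k:=f_k(1,0),\quad Z_k:=f_k(1,1).
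\]

\begin{claim}\label{c:chord}
For $\rho,\rho'\in[0,1]$, we have $f_k(\rho,\rho')\le(1-\rho)X_k+\rho(1-\rho')Y_k+\rho\rho'Z_k$.
\end{claim}
\begin{proof}
Fix $\rho'$ and let $b=(1+\rho')/16\in[\frac1{16},\frac18]$. Then $f_k(\rho,\rho')=X_kG(\rho)$, where
\[
G(\rho)=e^{-\beta\rho-\gamma\rho^2},\qquad\beta=\frac{3/8+b}{8d_k},\qquad\gamma=\frac b{8d_k}.
\]
We have $\gamma\le\beta/4$ and $\beta\ge(7/16)/1.08>2/5$. The inequality $1-e^{-5z/4}\le z$ holds at $z=2/5$, and hence, by concavity, for all larger $z$. It follows that
\[
G'(0)=-\beta\le e^{-\beta-\gamma}-1=G(1)-G(0).
\]
So on $[0,1]$ the tangent of $G$ at $0$ lies below the chord from $0$ to $1$. The sign of $G''$ is that of $(\beta+2\gamma\rho)^2-2\gamma$, which increases with $\rho$. Thus $G$ is concave on an initial part of $[0,1]$ and convex on the rest, where either part may be empty. On the concave part, $G$ lies below the tangent and hence below the chord. On the convex part it lies below the chord because it does so at both endpoints. Therefore $f_k(\rho,\rho')\le(1-\rho)X_k+\rho f_k(1,\rho')$. The claim follows since $f_k(1,\rho')$ is convex in $\rho'$.
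\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:good}]
We have $w_{ij}=\sum_kd_k\bar a^k_i$. By Claim~\ref{c:load} and~\eqref{e:super},
\[
\Psi\big(w_{ij},L(K_{ij})\big)\ge\sum_kd_k\bar a_i^k\Big(1-\frac{f_k(\rho_k,\rho_{k+1})}{3\kappa}\Big).
\]
Multiply by $B_i$ and sum over $i$, using $\sum_iB_i\bar a_i^k=R_k$. The lemma reduces to
\begin{equation}\label{e:goal}
\sum_{k=1}^8d_kR_k\big(\kappa-f_k(\rho_k,\rho_{k+1})\big)\ge0 .
\end{equation}
Let $\Delta_t=R_t-R_{t+1}\ge0$. By Claim~\ref{c:chord},
\[
R_k\big(\kappa-f_k(\rho_k,\rho_{k+1})\big)\ge\Delta_k(\kappa-X_k)+\Delta_{k+1}(\kappa-Y_k)+\sum_{t=k+2}^{8}\Delta_t(\kappa-Z_k).
\]
So the left side of~\eqref{e:goal} is at least $\sum_{t=1}^8\Delta_t\Gamma_t$, where
\[
\Gamma_t:=d_t(\kappa-X_t)+d_{t-1}(\kappa-Y_{t-1})+\sum_{k\le t-2}d_k(\kappa-Z_k),
\]
and the middle term is absent for $t=1$. These eight numbers do not depend on the market. The values $\ell_k(0,0),\ell_k(1,0),\ell_k(1,1)$ are $1,\frac32,\frac{13}8$ for $k=1$ and $\frac58,\frac98,\frac54$ for $k\ge2$. Rounding the exponentials upwards gives the following table.
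\begin{center}
\begin{tabular}{lccccc}
\toprule
$k$&$1$&$2$&$3$&$4$&$5,\dots,8$\\
\midrule
$d_k$&$0.11$&$0.10$&$0.12$&$0.13$&$0.135$\\
$X_k\le$&$0.321$&$0.458$&$0.522$&$0.549$&$0.561$\\
$Y_k\le$&$0.182$&$0.246$&$0.310$&$0.340$&$0.353$\\
$Z_k\le$&$0.158$&$0.210$&$0.272$&$0.301$&$0.315$\\
\bottomrule
\end{tabular}
\end{center}
Together with $\kappa>0.321$, it yields
\[
10^5\cdot(\Gamma_1,\dots,\Gamma_8)\ \ge\ (0,\ 159,\ 131,\ 71,\ 4,\ 79,\ 160,\ 241)
\]
in every coordinate. This proves~\eqref{e:goal}.
\end{proof}

We close the section with a limit on what any rounding of (LP) can achieve.

\begin{example}[A market with $\mathrm{RMFUP}\le\frac45\LP$]\label{ex:gap}
There are two goods. Buyer $1$ has budget $2$ and values $(2,1)$, and buyer $2$ has budget $1$ and values $(1,0)$. If $p_1\le1$, each good earns at most $1$. If $p_1>1$, only buyer $1$ pays. Hence $\mathrm{RMFUP}\le2$. The linear program reaches $5/2$. It sells good $2$ to buyer $1$ at price $1$, and it sells good $1$ to buyer $1$ at price $2$ or to buyer $2$ at price $1$, with weight $\frac12$ each.
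\end{example}

\section{The Competitive Ratio of Online FPPE}\label{s:online}

In the online model of \citet{CIS}, there are $T$ rounds, and each round brings a fresh unit of every good that must be sold in that round. Buyer $i$ is revealed in round $s_i$, is active during $[s_i,t_i]$, and has one budget $B_i$ for this entire interval. In each round $t$, \emph{Online FPPE} computes an FPPE with prices $p^t_j$ for the active buyers and their remaining budgets. The benchmark RMVUP is the optimal variable-price revenue of a seller who knows all buyers in advance.

\begin{theorem}\label{t:online}
Online FPPE earns at least $\frac12\cdot\mathrm{RMVUP}$. No algorithm with fixed unit prices guarantees a larger constant, even if it is randomized.
\end{theorem}
\begin{proof}
Let $W$ be the revenue of Online FPPE. By Property~2 of an FPPE, $W=\sum_{t,j}p_j^t$. Let $A$ be the set of buyers who have spent their whole budget by the end. In any solution, these buyers pay at most $\sum_{i\in A}B_i\le W$.

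A buyer $i\notin A$ spends less than her remaining budget in every round in which she is active. By Properties~3 and~1, $v_{ij}\le p_j^t$ for every good $j$ and every such round $t$. In any solution, individual rationality therefore limits the total payment of the buyers outside $A$ for good $j$ in round $t$ to $p^t_j$. Altogether they pay at most $\sum_{t,j}p^t_j=W$. Hence $\mathrm{RMVUP}\le2W$.

Optimality follows from a one-round market of \citet{CIS} with a single good. One buyer has budget $n$ and value $n^2$, and $n-1$ buyers have budget $1$ and value $n$. Giving each buyer $1/n$ of the good at her own value earns $2n-1$, whereas every fixed price earns at most $n$.
\end{proof}

\section{Conclusion}
The ratio $1/2$ of FPPE is the best possible against variable unit prices, and it is achievable even online. Against the optimal fixed-price revenue, a polynomial-time algorithm can guarantee $2/3$.

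The exact approximability of RMFUP remains open. Under the Unique Games Conjecture, and assuming $\mathrm P\neq\mathrm{NP}$, it lies between $2/3$ and $371/423$. By Example~\ref{ex:gap}, passing $4/5$ requires a stronger upper bound than (LP). Also, unlike FPPE, our solution need not give each buyer her favorite affordable bundle, a property that RMFUP does not require. It would be interesting to know the best guarantee when this property is imposed on both the algorithm and the benchmark.

\appendix
\section{Omitted Proof of Section~\ref{s:hard}}\label{a:ug}

We use the Unique Games Conjecture \citep{Khot} in its standard biregular form. For every $\delta>0$ there is an $N$ such that the following problem is NP-hard. The input is a biregular bipartite graph on $U\cup V$ with a permutation $\pi_{uv}$ of $[N]$ on each edge. A labeling $\sigma:U\cup V\to[N]$ satisfies the edge $uv$ if $\sigma(u)=\pi_{uv}(\sigma(v))$. One must distinguish inputs where some labeling satisfies a $1-\delta$ fraction of the edges from inputs where no labeling satisfies more than a $\delta$ fraction.

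Fix a small rational $\eta>0$. Let $\nu_0$ be the distribution on $\{0,1\}^5$ that gives probability $3/16$ to each unit vector and $1/16$ to the all-ones vector. Its coordinates have mean $1/4$ and are pairwise independent. Let $\nu$ sample from $\nu_0$ with probability $1-\eta$, and otherwise take five independent bits of mean $1/4$. Then $\nu$ is pairwise independent and has full support. Let $x^1,\dots,x^5\in\{0,1\}^N$ be random strings whose $N$ columns are independent samples from $\nu$.

Write $\mathrm{Inf}^{\le d}_h$ for the degree-$d$ influence of coordinate $h$ under the $\frac14$-biased product measure. It is convex as a function of $g$. If $g$ takes values in $[0,1]$, then $\mathrm{Inf}_h^{\le d}(g)\le1$ and $\sum_h\mathrm{Inf}_h^{\le d}(g)\le d$. We need the following special case of a theorem of \citet{Mossel}, in the form given by \citet[Section~2.3]{AM}.

\begin{theorem}[\citealp{Mossel}]\label{t:mossel}
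There are $d$ and $\xi>0$, depending only on $\eta$, such that every $g:\{0,1\}^N\to[0,1]$ with $\max_h\mathrm{Inf}_h^{\le d}(g)<\xi$ satisfies $\big|\E\prod_{t=1}^5g(x^t)-(\E g)^5\big|\le\eta$.
\end{theorem}

\begin{proof}[Proof of the second part of Theorem~\ref{t:hard}]
Take $\delta\le\min\{\eta,\eta\xi^2/(4d)\}$. We define a hypergraph on $V\times\{0,1\}^N$. Choose a uniform $u\in U$, five independent uniform neighbors $v_1,\dots,v_5$ of $u$, and strings $x^1,\dots,x^5$ as above. Put $\omega_t=(v_t,x^t\circ\pi_{uv_t})$. Every possible outcome $\{\omega_1,\dots,\omega_5\}$ is an edge, with weight equal to its probability. The reward of a vertex $\omega$ is $\frac{80}{81}\Pr[\omega_1=\omega]$. The construction has polynomial size, and
\[
\val(J)=1-\Pr[\omega_1,\dots,\omega_5\notin J]+\tfrac{80}{81}\Pr[\omega_1\notin J].
\]

Suppose that $\sigma$ satisfies a $1-\delta$ fraction of the edges, and take $J=\{(v,x):x_{\sigma(v)}=1\}$. Then $\Pr[\omega_1\notin J]=3/4$. Some $\omega_t$ lies in $J$ whenever all five edges $uv_t$ are satisfied and column $\sigma(u)$ is drawn from $\nu_0$. Hence
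\[
\val(J)\ge1-5\delta-\eta+\tfrac{60}{81}\ge\tfrac{423}{243}-6\eta .
\]

Suppose instead that no labeling satisfies more than a $\delta$ fraction, and let $J$ be arbitrary. Put $f_v(x)=\mathbf 1[(v,x)\notin J]$ and $g_u(x)=\E_{v\sim u}[f_v(x\circ\pi_{uv})]$. Then
\[
\val(J)=\E_u\Big[1-\E\prod_{t=1}^5g_u(x^t)+\tfrac{80}{81}\E g_u\Big].
\]
Call $u$ \emph{influential} if $\mathrm{Inf}^{\le d}_h(g_u)\ge\xi$ for some $h$, and label it by such an $h$. By convexity, at least a $\xi/2$ fraction of its neighbors $v$ have $\mathrm{Inf}^{\le d}_{\pi_{uv}^{-1}(h)}(f_v)\ge\xi/2$. Each $f_v$ has at most $2d/\xi$ coordinates of degree-$d$ influence at least $\xi/2$. Label $v$ by a uniformly random one of them, if there is any, and label all remaining vertices arbitrarily. In expectation, this satisfies at least a $\xi^2/(4d)$ fraction of the edges at each influential $u$. So at most a $4d\delta/\xi^2\le\eta$ fraction of $U$ is influential.

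For an influential $u$, the expression in brackets is at most $2$. For every other $u$, Theorem~\ref{t:mossel} bounds it by
\[
\max_{z\in[0,1]}\Big(1-z^5+\tfrac{80}{81}z\Big)+\eta=\tfrac{371}{243}+\eta,
\]
where the maximum is attained at $z=2/3$. Thus $\val(J)\le\frac{371}{243}+3\eta$. Applying Lemma~\ref{l:red} and taking $\eta$ small enough in terms of $\varepsilon$ completes the proof.
\end{proof}

\end{document}
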